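\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\PSH}{\operatorname{PSH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\Large A SHORT CONSTRUCTION OF THE K\"AHLER-RICCI FLOW\\[4pt] THROUGH SINGULARITIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract} \ We give a short proof of the theorem of Song and Tian that the weak K\"ahler-Ricci flow on a projective variety with log terminal singularities exists and is unique. The potential is bounded by an explicit barrier, so that no auxiliary elliptic Monge-Amp\`ere equation has to be solved. The same estimates hold at a non-collapsing singular time and carry the flow across divisorial contractions and flips.

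\bigskip

{\footnotesize\tableofcontents}

\section{Introduction}\label{s1}

Since Yau's proof of the Calabi conjecture \cite{Ya}, complex Monge-Amp\`ere equations have been the main source of canonical K\"ahler metrics. Cao \cite{Ca} showed that Hamilton's Ricci flow \cite{Ha} produces the same metrics when the first Chern class is zero or negative. Tsuji \cite{Ts} and Tian-Zhang \cite{TZ} then studied the flow on manifolds whose canonical class has no sign. By \cite{TZ}, the K\"ahler-Ricci flow
\begin{equation}\label{krf}
\frac{\partial\omega}{\partial t}=-\Ric(\omega),\qquad \omega|_{t=0}=\omega_0
\end{equation}
on a compact K\"ahler manifold stays smooth for as long as its cohomology class stays K\"ahler.

To go beyond that time one has to replace the manifold by a birational model, which is in general singular. Song and Tian \cite{ST} constructed the flow on the varieties that arise in this way and made it the basis of their analytic Minimal Model Program. The purpose of this paper is to give a simpler proof of their main theorem, in the following form.

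\begin{thmA}
Let $X$ be an $n$-dimensional projective variety with log terminal singularities. Let $H$ be a big and semi-ample $\mathbf Q$-Cartier $\mathbf Q$-divisor such that $H+tK_X$ is ample for all small $t>0$, and put
$$T_0=\sup\{t>0~|~H+tK_X \text{ is nef}\,\}.$$
Every $\omega_0\in\mathcal K_{H,p}(X)$ with $p>1$ is the initial value of exactly one weak K\"ahler-Ricci flow $\omega$ on $[0,T_0)$.

Moreover, given a smooth volume form $\Omega$ on $X$ and $T\in(0,T_0)$, there is $C>0$ such that
\begin{equation}\label{vol}
C^{-1}t^n\,\Omega\le\omega^n\le e^{C/t}\,\Omega\qquad\text{on }(0,T]\times X.
\end{equation}
\end{thmA}

The class $\mathcal K_{H,p}(X)$ consists of the positive currents in $[H]$ with bounded potentials and $L^p$ volume density. It is defined in Section \ref{s41}, together with the weak flow. Every ample $H$ satisfies the hypothesis, and $C^{-1}t^n\ge e^{-C'/t}$ on $(0,T]$ for large $C'$. Hence Theorem A contains Theorem A.1 of \cite{ST}. Divisors that are not ample are allowed because they appear after a flip. The next result, which is Theorem B.1 of \cite{ST}, will then need no further estimate.

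\begin{thmB}
In Theorem A, let $X$ be $\mathbf Q$-factorial and $H$ ample. Suppose that $T_0<\infty$, that $H+T_0K_X$ is big, and that the morphism $g:X\to Z$ which it defines contracts exactly one extremal ray. Write $H+T_0K_X=g^*H_Z$. Let $g^+:X^+\to Z$ be the identity of $Z$ if $g$ is divisorial, and a flip of $g$ if $g$ is small. Put $H^+=(g^+)^*H_Z$, and regard $U=X_{reg}\setminus\Exc(g)$ also as an open subset of $X^+$.

Then there are $p'>1$ and $\omega_0^+\in\mathcal K_{H^+,p'}(X^+)$, smooth on $U$, such that $\omega(t)\to\omega_0^+$ in $C^\infty(U)$ as $t\to T_0$. The weak K\"ahler-Ricci flow continues uniquely on $X^+$ from $\omega_0^+$.
\end{thmB}

The proof in \cite{ST} uses a four-parameter family of approximating flows and the stability theory of degenerate elliptic equations. Boucksom and Guedj \cite{BG} gave a streamlined account, which is the work closest to ours. It was extended to more singular initial data by Guedj-Zeriahi \cite{GZ}. Viscosity and pluripotential theories of the flow were developed in \cite{EGZ2} and \cite{GLZ}.

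In \cite{ST, BG, GZ, GLZ} the potential is bounded from below by comparison with a solution of an auxiliary degenerate Monge-Amp\`ere equation. The boundedness of that solution is Ko\l odziej's theorem \cite{Ko}, as extended in \cite{EGZ1, Zh}. Shorter proofs of this theorem are now available, due to Guo-Phong-Tong \cite{GPT}, Guedj-Lu \cite{GL} and Guo-Song-Sturm \cite{GSS}. Each of them in turn solves auxiliary equations by Yau's theorem.

We keep the general plan of \cite{ST, BG}, which is to approximate on a resolution, and simplify it in three places.

\begin{enumerate}
\item {\it The auxiliary equation is replaced by a formula.} Kodaira's lemma gives a cone metric whose potential $\psi$ has logarithmic poles. For small $b>0$, the bounded function $e^{b\psi}/b$ is already a subsolution (Lemma \ref{barrier}).

\item {\it One inequality controls the time derivative.} Both sides of (\ref{vol}), and the lower barrier at $t=0$, are read off from the concavity in $t$ of $\varphi-nt\log t$, where $\varphi$ is the potential (Lemma \ref{concave}).

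\item {\it One test function bounds the metric from both sides.} It requires no previous lower bound for $\dot\varphi$, and so it works up to and including the singular time (Lemma \ref{metric}).
\end{enumerate}

Altogether there is one approximating sequence and there are three maximum principle arguments. Two bounded solutions are compared directly, without reference to the approximation. Elliptic pluripotential estimates enter at a single point. The definition of a weak flow requires the given initial potential to be continuous on $X_{reg}$, and like \cite{ST} we quote this property of the datum from the literature (Theorem \ref{cont}). No estimate for the flow depends on it. The scalar curvature bounds and convergence theorems of \cite{ST} are not considered here.

Several ingredients are borrowed. The use of Kodaira's lemma in the maximum principle is due to Tsuji \cite{Ts}, and the model cone metric is standard (see \cite{CGP}). Composing a potential with a bounded convex function to obtain a subsolution is a known device; in \cite{GL} it is applied to the solution of an auxiliary equation. The concavity in time is Hamilton's lower bound for the scalar curvature. Its importance for weak flows was shown in \cite{GLZ}, where the sub-mean value inequality is also used at $t=0$. Perturbing a subsolution by a strict singular one is a familiar way to prove comparison principles (cf. \cite{EGZ2, GLZ}), and restarting at a positive time to prove uniqueness is an idea found in \cite{DL}. Our second order estimate combines the weight $t$ of \cite{ST} with P\u aun's treatment of poles \cite{Pa}, as is done in \cite{BG}.

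Section \ref{s2} states the results that we quote. Section \ref{s3} contains all of the analysis. Theorem A is deduced in Section \ref{s4} and Theorem B in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Log terminal singularities}\label{s21}

Let $X$ be a normal projective variety. A function or form on $X$ is smooth, and a function is plurisubharmonic, if it is locally the restriction of such an object under an embedding in $\mathbf C^N$. A smooth form in the class $[D]$ of a $\mathbf Q$-Cartier divisor $D$ means the curvature $-\ddbar\log h$ of a smooth hermitian metric $h$ on $D$.

We use two standard facts. First, a plurisubharmonic function defined outside a proper subvariety extends across it if the function is locally bounded above, or if the subvariety has codimension at least two \cite{GR, FN}. Second, the Monge-Amp\`ere measure of a bounded plurisubharmonic function puts no mass on proper subvarieties \cite{BT}.

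Suppose $mK_X$ is Cartier. A smooth volume form $\Omega$ is locally a smooth positive multiple of $|\sigma\wedge\overline\sigma|^{1/m}$, where $\sigma$ generates $mK_X$. Thus the smooth forms in $[K_X]$ are exactly the forms $\ddbar\log\Omega$. Let $\pi:Y\to X$ be a resolution and write $K_Y=\pi^*K_X+\sum a_iE_i$, where $\sum E_i$ has simple normal crossings and contains the exceptional locus. If $s_i$ is a defining section of $E_i$, then
\begin{equation}\label{pull}
\pi^*\Omega=\prod_i|s_i|^{2a_i}\,dV
\end{equation}
for a smooth positive volume form $dV$ on $Y$. The singularities of $X$ are log terminal if all $a_i>-1$. This does not depend on $\pi$.

The following is the form of Kodaira's lemma that we need.

\begin{lemma}\label{kodaira}
Let $g:X\to Z$ be a birational morphism of normal projective varieties, $H_Z$ an ample $\mathbf Q$-divisor on $Z$, and $U=X_{reg}\setminus\Exc(g)$. There is a resolution $\pi:Y\to X$, isomorphic over $U$, such that $Y\setminus U=\sum E_i$ is a simple normal crossing divisor and $\pi^*g^*H_Z-\sum e_iE_i$ is ample for some rational $e_i>0$.
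\end{lemma}

\begin{proof}
The map $g$ identifies $U$ with an open subset of $Z_{reg}$. By Hironaka's theorems \cite{Hi}, there is a composition of blow-ups $Y\to Z$, with centres over $Z\setminus U$, such that $Y$ is smooth, $g^{-1}$ lifts to a morphism $\pi:Y\to X$, and $Y\setminus U$ is a simple normal crossing divisor. Since $Y\to Z$ is a composition of blow-ups, $-D$ is relatively ample for some effective divisor $D$ supported on $\sum E_i$. Hence $\pi^*g^*H_Z-\epsilon D-\epsilon'\sum E_i$ is ample for $0<\epsilon'\ll\epsilon\ll1$.
\end{proof}

\subsection{Monge-Amp\`ere equations on K\"ahler manifolds}\label{s22}

Let $(Y,\vartheta)$ be a compact K\"ahler manifold of dimension $n$. For another K\"ahler form $\omega$ we write $\Delta_\omega=\tr_\omega\ddbar$. The Aubin-Yau inequality \cite{Ya, Si} states that
\begin{equation}\label{AY}
\Delta_\omega\log\tr_\vartheta\omega\ge-\frac{\tr_\vartheta\Ric(\omega)}{\tr_\vartheta\omega}-C\tr_\omega\vartheta,
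\end{equation}
where $C$ depends only on the curvature of $\vartheta$.

The next two theorems concern smooth, non-degenerate flows.

\begin{theorem}[\cite{Ca, Ts, TZ}; for this twisted form see \cite{BG, GZ}]\label{smooth}
Let $\alpha_t$, $0\le t\le T$, be an affine path of K\"ahler forms, $\nu$ a smooth positive volume form, and $u_0$ a smooth function with $\alpha_0+\ddbar u_0>0$. Then there is $u\in C^\infty([0,T]\times Y)$ with $u(0)=u_0$, $\alpha_t+\ddbar u>0$ and $(\alpha_t+\ddbar u)^n=e^{\dot u}\nu$.
\end{theorem}

\begin{theorem}[\cite{SW}]\label{interior}
Let $\omega$ be a smooth solution of $\dot\omega=-\Ric(\omega)$ on $[t_1,t_2]\times V$, where $V\subset Y$ is open, and suppose $N^{-1}\vartheta\le\omega\le N\vartheta$. For $K\Subset V$, $\tau>0$ and $k\ge0$, the $C^k(K)$ norm of $\omega(t)$ is bounded for $t\in[t_1+\tau,t_2]$ by a constant depending only on $N,k,\tau,t_2-t_1,K,V$ and $\vartheta$.
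\end{theorem}

The last two concern the initial datum.

\begin{theorem}[\cite{De, BK}]\label{reg}
Let $\theta_0$ be a smooth closed real $(1,1)$-form and $\varphi_0\in\PSH(Y,\theta_0)\cap L^\infty(Y)$. There are positive numbers $\epsilon_j\downarrow0$ and smooth functions $\varphi_{0,j}\downarrow\varphi_0$ with $\theta_0+\epsilon_j\vartheta+\ddbar\varphi_{0,j}>0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem D]{DDG}}; cf. \cite{Ko, DZ}]\label{cont}
Let $\theta_0$ and $\varphi_0$ be as in Theorem \ref{reg}. Suppose that $[\theta_0]-[D]$ is a K\"ahler class for an effective $\mathbf Q$-divisor $D$, and that $(\theta_0+\ddbar\varphi_0)^n$ has a density in $L^q(Y,\vartheta^n)$ for some $q>1$. Then $\varphi_0$ is continuous outside the support of $D$.
\end{theorem}

\section{Degenerate Monge-Amp\`ere flows}\label{s3}

Let $Y$ be a connected compact K\"ahler manifold of dimension $n$. Let $E=\sum E_i$ be a simple normal crossing divisor, possibly empty, and let $U=Y\setminus E$. Choose defining sections and smooth hermitian metrics such that $\ell_i=\log|s_i|^2\le0$, and put $\ell=\sum\ell_i$. On $U$, the form $-\ddbar\ell_i$ is the restriction of a smooth form in $[E_i]$. We fix $T\in(0,\infty)$ and impose two conditions.

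\medskip
\noindent{\bf Condition A.} The forms $\theta$ and $\theta_t=\theta_0+t\chi$ are smooth closed real $(1,1)$-forms on $Y$ with $\theta_t\ge\theta\ge0$ for $0\le t\le T$. For some $e_i>0$, the class $[\theta]-\sum e_i[E_i]$ contains a K\"ahler form $\vartheta$.

\medskip
\noindent{\bf Condition B.} $\Omega=\exp(h+\sum a_i\ell_i)\,\vartheta^n$ with $h\in C^\infty(Y)$ and $a_i>-1$, and $\chi=\ddbar\log\Omega$ on $U$.

\medskip
We study the equation
\begin{equation}\label{ma}
\dot\varphi=\log\frac{(\theta_t+\ddbar\varphi)^n}{\Omega},\qquad\theta_t+\ddbar\varphi>0\qquad\text{on }(0,T]\times U.
\end{equation}
By Condition B, if $\varphi$ solves (\ref{ma}), then $\omega=\theta_t+\ddbar\varphi$ satisfies $\dot\omega=-\Ric(\omega)$.

\begin{theorem}\label{main}
Assume Conditions A and B, and let $\varphi_0\in\PSH(Y,\theta_0)\cap L^\infty(Y)$ be continuous on $U$. Then (\ref{ma}) has exactly one bounded solution $\varphi\in C^0([0,T]\times U)\cap C^\infty((0,T]\times U)$ with $\varphi(0)=\varphi_0$. For some constant $C$ it satisfies
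\begin{equation}\label{time}
\ddot\varphi\le\frac nt,\qquad n\log t-\frac{C}{T-t}\le\dot\varphi\le\frac Ct.
\end{equation}
\end{theorem}

Below, $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Barriers and comparison}\label{s31}

Fix $\beta\in(0,\frac12)$ with $2\beta<1+a_i$ for all $i$, and put
$$f^+=h+\sum(1+a_i-2\beta)\ell_i,\qquad f^-=(1-2\beta)\ell,\qquad\Theta=e^{-f^-}\vartheta^n.$$
Then $\Omega=e^{f^+}\Theta\le C\Theta$. The functions $f^\pm$ are bounded above, tend to $-\infty$ along $E$, and satisfy $\ddbar f^\pm\ge-C\vartheta$ on $U$.

\begin{lemma}\label{barrier}
There are $\psi,\rho\in C^\infty(U)$ with the following properties.
\begin{enumerate}
\item $\psi\le0$ and $\psi\to-\infty$ along $E$. The form $\hat\omega=\theta+\ddbar\psi$ satisfies $\hat\omega\ge\vartheta/2$ and $\hat\omega^n\ge c\,\Theta$.
\item $\rho$ is bounded, $\theta+\ddbar\rho>0$ and $(\theta+\ddbar\rho)^n\ge c\,\Theta$.
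\end{enumerate}
\end{lemma}

\begin{proof}
By the $\partial\dbar$-lemma, $\vartheta=\theta+\ddbar(h_0+\sum e_i\ell_i)$ on $U$ for some $h_0\in C^\infty(Y)$, which we may take to be at most $-1$. For small $\delta>0$ let
$$\psi=h_0+\sum e_i\ell_i+\delta\sum e^{\beta\ell_i}\le0.$$
We have
$$\ddbar e^{\beta\ell_i}=\beta e^{\beta\ell_i}\ddbar\ell_i+\beta^2e^{\beta\ell_i}\sqrt{-1}\partial\ell_i\wedge\dbar\ell_i\ge-C\vartheta.$$
Cover $Y$ by finitely many charts in which the components of $E$ are coordinate hyperplanes. If $E_i=\{z_i=0\}$ in such a chart, then $\partial\ell_i-dz_i/z_i$ is smooth, and the lower bound improves to $c|z_i|^{2\beta-2}\sqrt{-1}dz_i\wedge d\overline z_i-C\vartheta$. For small $\delta$ we therefore have, in each chart,
$$\hat\omega\ge\tfrac12\vartheta+c\,\delta\sum|z_i|^{2\beta-2}\sqrt{-1}dz_i\wedge d\overline z_i,$$
where the sum runs over the components of $E$ in the chart. Fix such a $\delta$. Taking determinants gives
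\begin{equation}\label{room}
\hat\omega^n\ge c\,e^{(\beta-1)\ell}\vartheta^n=c\,e^{-\beta\ell}\,\Theta.
\end{equation}
This proves the first part, with the factor $e^{-\beta\ell}\ge1$ to spare.

We use the spare factor to make the potential bounded. Choose $b>0$ with $nbe_i\le\beta$ for all $i$, so that $e^{nb\psi}\ge c\,e^{\beta\ell}$. Let $\rho=e^{b\psi}/b$. Then $0<\rho\le1/b$. Since $\theta\ge0$ and $\psi\le0$,
$$\theta+\ddbar\rho=(1-e^{b\psi})\theta+e^{b\psi}\hat\omega+be^{b\psi}\sqrt{-1}\partial\psi\wedge\dbar\psi\ge e^{b\psi}\hat\omega.$$
By (\ref{room}), $(\theta+\ddbar\rho)^n\ge e^{nb\psi}\hat\omega^n\ge c\,\Theta$.
\end{proof}

\begin{lemma}\label{compare}
Let $0\le t_1<t_2$. Let $\alpha_t\ge\theta$ be a smooth family of real $(1,1)$-forms, and $\nu\le C\Theta$ a smooth positive volume form on $U$. Let $u,v$ be continuous on $[t_1,t_2]\times U$ and smooth for $t>t_1$, with $u$ bounded above and $v$ bounded below. Suppose that for $t>t_1$ the forms $\alpha_t+\ddbar u$ and $\alpha_t+\ddbar v$ are positive and
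$$\dot u\le\log\frac{(\alpha_t+\ddbar u)^n}{\nu},\qquad\dot v=\log\frac{(\alpha_t+\ddbar v)^n}{\nu}.$$
If $u\le v$ at $t=t_1$, then $u\le v$ everywhere.
\end{lemma}

\begin{proof}
Choose $M>0$ with $v\ge-M$ and $\hat\omega^n>e^{-M}\nu$. For $\delta\in(0,1)$ put
$$w=(1-\delta)u+\delta(\psi-M-Mt).$$
Then $w\le v$ at $t=t_1$, and $w-v\to-\infty$ along $E$ uniformly in $t$. For $t>t_1$ we have $\alpha_t+\ddbar w\ge(1-\delta)(\alpha_t+\ddbar u)+\delta\hat\omega>0$, so the concavity of $\log\det$ gives
\begin{equation}\label{strict}
\log\frac{(\alpha_t+\ddbar w)^n}{\nu}>(1-\delta)\dot u-\delta M=\dot w.
\end{equation}
If $w-v$ were positive somewhere, it would attain its maximum at a point of $(t_1,t_2]\times U$. There $\dot w\ge\dot v$ and $\ddbar w\le\ddbar v$, which contradicts (\ref{strict}) and the equation for $v$. Hence $w\le v$, and we let $\delta\to0$.
\end{proof}

\subsection{Estimates}\label{s32}

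Let $\kappa$ be a smooth convex function on $\mathbf R$ with $\kappa(x)=0$ for $x\le-1$ and $\kappa(x)=x$ for $x\ge1$. For $j\ge1$ put
$$f_j^\pm=\kappa(f^\pm+j)-j,\qquad\Omega_j=e^{f_j^+-f_j^-}\vartheta^n.$$
The functions $f_j^\pm$ are constant near $E$, and hence smooth on $Y$. Since $0\le\kappa'\le1$ and $\kappa''\ge0$,
\begin{equation}\label{fj}
f^\pm\le f_j^\pm\le\max(f^\pm,0),\qquad\ddbar f_j^\pm\ge-C\vartheta,\qquad\Omega_j\le C\Theta.
\end{equation}
On any compact subset of $U$ we have $\Omega_j=\Omega$ for large $j$.

Take $\epsilon_j$ and $\varphi_{0,j}$ from Theorem \ref{reg}. By Theorem \ref{smooth} there is $\varphi_j\in C^\infty([0,T]\times Y)$ with
\begin{equation}\label{maj}
\omega_j=\theta_t+\epsilon_j\vartheta+\ddbar\varphi_j>0,\qquad\dot\varphi_j=\log\frac{\omega_j^n}{\Omega_j},\qquad\varphi_j(0)=\varphi_{0,j}.
\end{equation}
We write $\Box=\partial_t-\Delta_{\omega_j}$. All constants in this subsection are independent of $j$, and the continuity of $\varphi_0$ is not used. Fix a finite atlas and $r_0>0$ such that each $x\in Y$ is the centre of coordinate balls $B_r(x)$, $0<r\le r_0$.

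\begin{lemma}\label{c0}
We have $|\varphi_j|\le C$ on $[0,T]\times Y$. Moreover, for $0<r\le r_0$,
\begin{equation}\label{upper}
\varphi_j(t,x)\le\frac1{|B_r(x)|}\int_{B_r(x)}\varphi_{0,j}+C\left(r^2+tr^{-2n}\right).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{barrier} and (\ref{fj}), there is $M$ independent of $j$ with $(\theta+\ddbar\rho)^n\ge e^{-M}\Omega_j$ and $\rho-M\le\inf\varphi_0$. Lemma \ref{compare}, with $\alpha_t=\theta_t+\epsilon_j\vartheta$ and $\nu=\Omega_j$, gives the lower bound
$$\varphi_j\ge\rho-M-Mt.$$

Next, $\log x\le x$ and (\ref{fj}) give $\dot\varphi_j\le\omega_j^n/\vartheta^n+|f^+|$. The integral $\int_Y\omega_j^n=\int_Y(\theta_t+\epsilon_j\vartheta)^n$ is bounded and $f^+$ is integrable. Therefore
$$\int_Y\max\left(\varphi_j(t)-\varphi_{0,j},\,0\right)\vartheta^n\le Ct.$$
As $\ddbar\varphi_j\ge-C\vartheta$, the value $\varphi_j(t,x)$ exceeds the mean of $\varphi_j(t)$ over $B_r(x)$ by at most $Cr^2$. This proves (\ref{upper}). Taking $r=r_0$ and using $\varphi_{0,j}\le\varphi_{0,1}$, we get $\varphi_j\le C$.
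\end{proof}

\begin{lemma}\label{concave}
The functions $\varphi_j$ satisfy (\ref{time}), and
\begin{equation}\label{lower}
\varphi_j\ge\varphi_{0,j}+nt\log t-Ct.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating (\ref{maj}) gives $\ddot\varphi_j=\tr_{\omega_j}\dot\omega_j$ and $\ddot\omega_j=\ddbar\ddot\varphi_j$. Hence
$$\Box\ddot\varphi_j=-|\dot\omega_j|^2_{\omega_j}\le-\frac1n\ddot\varphi_j^{\,2}.$$
At a positive maximum of $t\ddot\varphi_j$ we get $0\le\ddot\varphi_j-t\ddot\varphi_j^{\,2}/n$. Thus $t\ddot\varphi_j\le n$ everywhere.

It follows that $q(t)=\varphi_j(t,x)-nt\log t$ is concave on $[0,T]$ for each $x$, and $|q|\le C$ by Lemma \ref{c0}. The remaining assertions follow from the chord inequalities
$$\frac{q(T)-q(t)}{T-t}\le q'(t)\le\frac{q(t)-q(0)}{t},\qquad q(t)\ge q(0)+\frac tT\left(q(T)-q(0)\right).$$
\end{proof}

\begin{lemma}\label{metric}
For $K\Subset U$ and $\tau\in(0,T)$ there is $N$ such that $N^{-1}\vartheta\le\omega_j\le N\vartheta$ on $[\tau,T]\times K$ for all $j$.
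\end{lemma}

\begin{proof}
Put
$$S=\tr_\vartheta\omega_j,\qquad\Lambda=\tr_{\omega_j}\hat\omega\ge\tfrac12\tr_{\omega_j}\vartheta,\qquad L=\log S+f_j^--2\dot\varphi_j.$$
Since $\Omega_j\le C\hat\omega^n$, the arithmetic-geometric mean inequality gives $e^{-\dot\varphi_j}\le C\Lambda^n$. The elementary inequality $S\le(\tr_{\omega_j}\vartheta)^{n-1}\omega_j^n/\vartheta^n$ gives $\log S+f_j^--\dot\varphi_j\le(n-1)\log(2\Lambda)+f_j^+$. Hence
\begin{equation}\label{alg}
-\dot\varphi_j\le n\log\Lambda+C,\qquad L\le(2n-1)\log\Lambda+C.
\end{equation}

We now compute $\Box L$. By (\ref{maj}) and (\ref{fj}),
$$\dot\omega_j+\Ric(\omega_j)=\chi+\Ric(\vartheta)-\ddbar f_j^++\ddbar f_j^-\le\eta:=C\vartheta+\ddbar f_j^-,$$
where $C$ is so large that $\eta\ge0$. Then $\tr_\vartheta\eta\le S\tr_{\omega_j}\eta$, and (\ref{AY}) gives
$$\Box\log S\le\frac{\tr_\vartheta\eta}{S}+C\Lambda\le\Delta_{\omega_j}f_j^-+C\Lambda.$$
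As $\Box\dot\varphi_j=\tr_{\omega_j}\chi\ge-C\Lambda$, we obtain $\Box L\le C_1\Lambda$ for a constant $C_1>0$. Also, by (\ref{alg}),
$$\Box(\psi-\varphi_j)=-\dot\varphi_j+n-\tr_{\omega_j}(\theta_t+\epsilon_j\vartheta+\ddbar\psi)\le n\log\Lambda+C-\Lambda.$$

Let $A=C_1T+1$ and $G=tL+A(\psi-\varphi_j)$. The inequalities above combine to
$$\Box G\le-\Lambda+(2n-1+An)\log\Lambda+C.$$
Since $G\to-\infty$ along $E$, it attains its maximum on $[0,T]\times U$. If this happens at a positive time, then $\Box G\ge0$ there. So $\Lambda\le C$ at that point, and $tL\le C$ by (\ref{alg}). If it happens at $t=0$, then $tL=0$. In both cases $G\le C$, because $\psi\le0$ and $\varphi_j\ge-C$. Using $\varphi_j\le C$, we conclude that $tL\le C-A\psi$ on $[0,T]\times U$.

Now let the constants depend on $K$ and $\tau$. On $[\tau,T]\times K$ the functions $\psi$ and $f_j^\pm$ are uniformly bounded, so
$$c\,e^{\dot\varphi_j/n}\le n\left(\omega_j^n/\vartheta^n\right)^{1/n}\le S\le Ce^{2\dot\varphi_j}.$$
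Since $\dot\varphi_j\le C/\tau$, the last inequality bounds $S$ from above. Since $2>1/n$, comparing the two ends bounds $\dot\varphi_j$, and hence $\omega_j^n/\vartheta^n$, from below. The eigenvalues of $\omega_j$ with respect to $\vartheta$ thus have bounded sum, and their product is bounded away from zero. The lemma follows.
\end{proof}

\subsection{Existence and uniqueness of bounded solutions}\label{s33}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness is Lemma \ref{compare} with $\alpha_t=\theta_t$ and $\nu=\Omega$.

On any relatively compact open subset of $U$ we have $\Omega_j=\Omega$ for large $j$, and so $\dot\omega_j=-\Ric(\omega_j)$ there. By Lemma \ref{metric} and Theorem \ref{interior}, all space derivatives of $\ddbar\varphi_j$ are bounded on compact subsets of $(0,T]\times U$, uniformly for large $j$. Lemma \ref{c0} and the Schauder estimates for $\Delta_\vartheta$ then bound the space derivatives of $\varphi_j$, and the equation bounds the time derivatives. A subsequence therefore converges in $C^\infty((0,T]\times U)$ to a bounded solution $\varphi$ of (\ref{ma}) satisfying (\ref{time}).

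Pass to the limit in (\ref{lower}) and (\ref{upper}), using monotone convergence for the integral, and take $r=t^{1/(2n+2)}$. For small $t$ we obtain
$$\varphi_0(x)+nt\log t-Ct\le\varphi(t,x)\le\frac1{|B_r(x)|}\int_{B_r(x)}\varphi_0+Ct^{1/(n+1)}.$$
Since $\varphi_0$ is continuous on $U$, it follows that $\varphi(t)\to\varphi_0$ locally uniformly on $U$ as $t\to0$.
\end{proof}

\subsection{Solutions that are bounded at each time}\label{s34}

In \cite{ST} the potential of a weak flow is required to be bounded at each fixed time, with no uniformity in $t$. It also satisfies (\ref{ma}) only up to a function of $t$. We show that this wider class contains no further solutions.

\begin{proposition}\label{unique}
Let $\varphi$ be the solution in Theorem \ref{main}. Let $\varphi'\in C^0([0,T]\times U)$ satisfy $\varphi'(0)=\varphi_0$, with $\varphi'(t)$ bounded for each $t$. Suppose that $v=\varphi'-\gamma(t)$ is a smooth solution of (\ref{ma}) for some $\gamma\in C^\infty((0,T])$. Then $\varphi'-\varphi$ depends only on $t$.
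\end{proposition}

\begin{proof}
Each $\varphi'(t)$ extends to a $C\vartheta$-plurisubharmonic function on $Y$, so Green's formula gives $\int_Y(\sup\varphi'(t)-\varphi'(t))\,\vartheta^n\le C$. Restrict the integral to a closed ball in $U$, on which $\varphi'$ is uniformly bounded by continuity. This shows that $\varphi'\le C$ on $[0,T]\times U$.

Call a time in $(0,T]$ {\it good} if $v$ is bounded on $J\times U$ for some neighbourhood $J$ of it in $(0,T]$, and {\it bad} otherwise. Suppose that all times in $(t_1,t_2)$ are good. For $[s,s']\subset(t_1,t_2)$, Theorem \ref{main} with initial time $s$ applies to $v$ and gives $\ddot v\le n/(t-s)$ on $(s,s']$. Letting $s\to t_1$, we see that $v-n(t-t_1)\log(t-t_1)$ is concave on $(t_1,t_2)$. If $t_1>0$, then by continuity
\begin{equation}\label{ends}
v(t,x)\ge\min\{v(t_1,x),v(t_2,x)\}-C_0\qquad\text{on }[t_1,t_2]\times U,
\end{equation}
where $C_0$ depends only on $n$ and $T$.

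We claim that there are no bad times. They form a closed subset of $(0,T]$, which is covered by the closed sets $\{t~|~v(t)\ge-k\text{ on }U\}$, $k\in\mathbf N$. Suppose it is not empty. Baire's theorem then gives a bad time $t_*$, a compact interval $I$ which is a neighbourhood of $t_*$ in $(0,T]$, and $k$ such that $v\ge-k$ at all bad times in $I$. Increase $k$ so that this also holds at the two ends of $I$. The rest of $I$ is a union of open intervals of good times, and $v\ge-k$ at their ends. By (\ref{ends}), $v\ge-k-C_0$ on $I\times U$. So $t_*$ is good, a contradiction. In particular, $v-nt\log t$ is concave on $(0,T]$.

It remains to treat $t=0$. We have $v(s)\le\varphi(s)+C-\gamma(s)$ for every $s>0$. Lemma \ref{compare} on $[s,T]$ gives $v(T)\le\varphi(T)+C-\gamma(s)$, so $\gamma$ is bounded above. Hence $\liminf_{s\to0}v(s,x)\ge\varphi_0(x)-C$. Letting $t_1\to0$ in (\ref{ends}) with $t_2=T$, we find that $v$ is bounded below on $(0,T]\times U$. By concavity, $v(t,x)$ then has a finite limit as $t\to0$, and therefore so does $\gamma$. After adding a constant to $\gamma$, this limit is zero. Now $v$ is bounded and continuous on $[0,T]\times U$ with $v(0)=\varphi_0$, and $v=\varphi$ by Theorem \ref{main}.
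\end{proof}

\section{The weak K\"ahler-Ricci flow on log terminal varieties}\label{s4}

\subsection{Definitions}\label{s41}

Let $X$, $H$ and $T_0$ be as in Theorem A. For large and divisible $m$, the system $|mH|$ defines a birational morphism $g:X\to Z$ onto a normal projective variety, and $H=g^*H_Z$ with $H_Z$ ample. Put $X^\circ=X_{reg}\setminus\Exc(g)$. If $H$ is ample, then $X^\circ=X_{reg}$. In every case $g$ identifies $X^\circ$ with an open subset of $Z$ whose complement has codimension at least two.

Choose a smooth form $\theta_0\in[H]$ and a smooth volume form $\Omega$. Put $\chi=\ddbar\log\Omega$ and $\theta_t=\theta_0+t\chi$. The following notions come from \cite{ST} and do not depend on these choices.

\begin{definition}
$\mathcal K_{H,p}(X)$ is the set of currents $\omega_0=\theta_0+\ddbar\varphi_0$, with $\varphi_0\in\PSH(X,\theta_0)\cap L^\infty(X)$, such that $\omega_0^n=f\Omega$ for some $f\in L^p(X,\Omega)$.
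\end{definition}

\begin{definition}\label{weak}
A weak K\"ahler-Ricci flow on $[0,T_0)$ with initial value $\omega_0$ is a family of currents $\omega(t)=\theta_t+\ddbar\varphi(t)$ with $\omega(0)=\omega_0$ and the following properties.
\begin{enumerate}
\item $\varphi\in C^0([0,T_0)\times X^\circ)\cap C^\infty((0,T_0)\times X^\circ)$, and $\varphi(t)\in\PSH(X,\theta_t)\cap L^\infty(X)$ for each $t$.
\item On $(0,T_0)\times X^\circ$, the forms $\omega(t)$ are K\"ahler and satisfy $\dot\omega=-\Ric(\omega)$.
\end{enumerate}
\end{definition}

Suppose $\Omega$ is replaced by $e^u\Omega$ with $u$ smooth. Then $\varphi\mapsto\varphi-tu$ takes solutions of (\ref{ma}) for the old data to solutions for the new data, and leaves $\omega$ unchanged. We may therefore choose $\Omega$ as is convenient on each time interval.

\subsection{Proof of Theorem A}\label{s42}

{\it Reference forms.} Fix a rational $T\in(0,T_0)$. The divisor $H+TK_X$ lies strictly between an ample class and a nef class, so it is ample. Let $\theta_0\in[H]$ and $\theta_T\in[H+TK_X]$ be $\frac1m$ times the pullbacks of the Fubini-Study forms by $|mH|$ and $|m(H+TK_X)|$. Then $\chi=(\theta_T-\theta_0)/T$ is a smooth form in $[K_X]$, and we choose $\Omega$ with $\ddbar\log\Omega=\chi$. Since $\theta_T$ comes from an embedding, $\theta_T\ge c\,\theta_0$ for some rational $c\in(0,1)$. Hence $\theta_t\ge\theta:=c\,\theta_0\ge0$ on $[0,T]$.

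Pull these data back to the resolution $Y$ of Lemma \ref{kodaira}, with $U=X^\circ$. Condition A holds by that lemma, and Condition B holds by (\ref{pull}).

\medskip
{\it The initial potential.} Write $\omega_0=\theta_0+\ddbar\varphi_0$ and $\omega_0^n=f\Omega$. We may assume $p<\infty$. Put $J=\Omega/\vartheta^n$. For $1<q<p$, H\"older's inequality gives
$$\int_Y(fJ)^q\,\vartheta^n=\int_Yf^qJ^{q-1}\,\Omega\le\left(\int_Yf^p\,\Omega\right)^{q/p}\left(\int_YJ^{\frac{p(q-1)}{p-q}}\,\Omega\right)^{1-q/p}.$$
Since all $a_i>-1$, this is finite for $q$ close to $1$. By Theorem \ref{cont}, $\varphi_0$ is continuous on $U$.

\medskip
{\it Existence.} Theorem \ref{main} gives a bounded solution $\varphi$ of (\ref{ma}) on $[0,T]\times X^\circ$ with initial value $\varphi_0$. Each $\varphi(t)$ extends to a bounded $\theta_t$-plurisubharmonic function on $X$. Express the solutions for different $T$ in terms of one fixed volume form, as in Section \ref{s41}. By the uniqueness in Theorem \ref{main} they agree on their common intervals, and so they define a weak flow on $[0,T_0)$.

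For $T'<T_0$, apply (\ref{time}) with a rational $T\in(T',T_0)$. This gives (\ref{vol}) on $(0,T']\times X^\circ$. It holds on $X$ because neither $\omega^n$ nor $\Omega$ has mass on $X\setminus X^\circ$. It holds for every smooth volume form because any two are comparable.

\medskip
{\it Uniqueness.} Let $\omega'=\theta_t+\ddbar\varphi'$ be any weak flow with initial value $\omega_0$. Every pluriharmonic function on $X^\circ$ is constant, since it extends to a plurisubharmonic function on the compact variety $Z$. Thus we may normalize $\varphi'$ so that $\varphi'(0)=\varphi_0$. On $(0,T]\times X^\circ$ we have
$$\ddbar\left(\dot\varphi'-\log\frac{(\omega')^n}{\Omega}\right)=\dot\omega'+\Ric(\omega')=0,$$
so the function in brackets is a smooth function of $t$ alone. If $\gamma$ is a primitive of it, then $\varphi'-\gamma$ solves (\ref{ma}). Proposition \ref{unique} gives $\omega'=\omega$ on $[0,T]$, and $T$ is arbitrarily close to $T_0$. \qed

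\begin{remark}\label{restart}
The flow is smooth on $(0,T_0)\times X_{reg}$ even when $H$ is not ample. Indeed, for rational $s\in(0,T_0)$ the divisor $H+sK_X$ is ample, and $\omega(s)\in\mathcal K_{H+sK_X,\infty}(X)$ by (\ref{vol}). The flow that Theorem A produces from $\omega(s)$ is smooth on $X_{reg}$ for $t>s$. It coincides with $\omega$ by Lemma \ref{compare}, applied on $X^\circ$.
\end{remark}

\section{Continuation through divisorial contractions and flips}\label{s5}

\subsection{The surgery}\label{s51}

We assume the hypotheses of Theorem B and recall some standard facts from \cite[Chapter 3]{KM}. By the rationality and base-point-free theorems, $T_0$ is rational and $H+T_0K_X$ is semi-ample. Being big, it defines a birational morphism $g:X\to Z$ onto a normal projective variety, and $H_Z$ is ample.

If $g$ is divisorial, then $X^+=Z$ is $\mathbf Q$-factorial with log terminal singularities. The set $U=X_{reg}\setminus\Exc(g)$ is identified with $Z_{reg}\setminus g(\Exc(g))$.

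If $g$ is small, a flip is a small projective birational morphism $g^+:X^+\to Z$ from a normal variety such that $K_{X^+}$ is $g^+$-ample. Again $X^+$ is $\mathbf Q$-factorial with log terminal singularities. Both $g$ and $g^+$ are isomorphisms exactly over the locus where $K_Z$ is $\mathbf Q$-Cartier, so $U$ is identified with $X^+_{reg}\setminus\Exc(g^+)$.

In both cases $H^+$ is the strict transform of $H+T_0K_X$. It is big and semi-ample, and $H^++tK_{X^+}$ is ample for small $t>0$. Thus Theorem A applies to $(X^+,H^+)$.

\subsection{Proof of Theorem B}\label{s52}

Choose $\theta_0$, $\theta_T$ and $\Omega$ as in Section \ref{s42}, now with $T=T_0$. Then $\theta_{T_0}=g^*\omega_Z$ for a smooth form $\omega_Z\in[H_Z]$. This time it is $\theta_0$ that comes from an embedding, so $\theta_t\ge\theta:=c\,\theta_{T_0}\ge0$ on $[0,T_0]$ for a small rational $c>0$. Conditions A and B therefore hold on the resolution that Lemma \ref{kodaira} attaches to the contraction $g$.

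We saw in Section \ref{s42} that $\varphi_0$ is continuous on $X_{reg}$. Theorem \ref{main} gives a bounded solution $\varphi$ on $[0,T_0]\times U$, and by uniqueness it is the potential of $\omega$ for $t<T_0$. Hence $\omega$ extends smoothly to $(0,T_0]\times U$, and by (\ref{time}),
$$\omega(T_0)=\omega_Z+\ddbar\varphi(T_0)>0,\qquad\omega(T_0)^n\le C\,\Omega\qquad\text{on }U.$$
As $Z$ is normal, $\varphi(T_0)$ extends to a bounded $\omega_Z$-plurisubharmonic function on $Z$. Let
$$\omega_0^+=(g^+)^*\omega_Z+\ddbar\left(\varphi(T_0)\circ g^+\right).$$
This is a positive current in $[H^+]$ with bounded potentials, and it equals $\omega(T_0)$ on $U$.

Let $\Omega^+$ be a smooth volume form on $X^+$. Take a common resolution of $X$ and $X^+$ on which the exceptional divisors together have simple normal crossings. There $\Omega$ and $\Omega^+$ have the form (\ref{pull}), with exponents $a_i>-1$ and $a_i^+$ respectively. The measure $(\omega_0^+)^n$ has no mass outside $U$, so
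$$\int_{X^+}\left(\frac{(\omega_0^+)^n}{\Omega^+}\right)^{p'}\Omega^+\le C\int\prod_i|s_i|^{2\left(p'a_i-(p'-1)a_i^+\right)}\,dV.$$
For $p'>1$ close to $1$ we have $p'a_i-(p'-1)a_i^+>-1$ for all $i$, and the integral is finite. Thus $\omega_0^+\in\mathcal K_{H^+,p'}(X^+)$. By Theorem A it is the initial value of a unique weak K\"ahler-Ricci flow on $X^+$. \qed

\medskip

By Remark \ref{restart}, the continued flow can be restarted in an ample class. Theorem B therefore applies again at the next singular time whenever the contraction there is of the same kind.

\end{document}
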